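\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A Simple Existence Proof for the Credible\\ Nash Bargaining Solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rong and Tang show that paying every agent in a buyer--seller network the average of her highest and lowest stable payoffs gives a credible bargaining solution. We give a short proof whose only outside ingredient is the existence of stable outcomes. To find outside options for a matched pair, reduce the surplus of their link until some optimal matching avoids it, and take the same average in the reduced market.
\end{abstract}

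\section{Introduction}

Buyers and sellers trade in pairs along the links of a network, as in the assignment game of \citet{SS72}. Stability usually leaves open how a pair shares its surplus. \citet{RT26} narrow the possibilities by asking that each pair's shares result from Nash bargaining, with outside options read off a stable outcome of the market in which that pair cannot trade. They call a stable outcome with this property a credible bargaining solution. Their main theorem states that one always exists: take any optimal matching, and pay each agent the midpoint of her range of stable payoffs.

Their proof works with the set of stable payoffs of the market without the link. Besides the existence of stable outcomes, it quotes two structure theorems and applies each both to that market and to the original one. The first is the existence of buyer-optimal and seller-optimal stable outcomes, which comes from the lattice theorem of \citet{SS72}. The second is the theorem of \citet{Demange82} and \citet{Leonard83} that an agent's highest stable payoff equals her marginal contribution. The outside options are then found by solving for a suitable mixture of the two side-optimal outcomes, with a separate degenerate case.

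The proof below needs neither structure theorem and no mixture. We keep the link and reduce its surplus until an optimal matching can do without it. At that point every stable payoff vector is also stable in the market without the link, so the new midpoint supplies credible outside options. The reduction does not change either partner's lowest stable payoff, and therefore takes equal amounts from their two midpoints. Nash bargaining gives these equal amounts back. The invariance of the lowest payoffs is the only step that takes an argument, and it is proved by a single small transfer from buyers to their partners.

The closest earlier work is \citet{RT26} itself. Their Proposition 2 treats a link that some optimal matching already avoids, and our contribution is to reduce every matched link to that case. The statements of our two lemmas are known, although we prove both from the definitions. The midpoint is the fair division point of \citet{Thompson81}; \citet{NR02} identify it with the $\tau$-value, and \citet{Trudeau18} relates it to the two-person concede-and-divide rule. The invariance is the second-price property behind the strategy-proofness results of \citet{Demange82} and \citet{Leonard83}. Its consequence that the midpoints of two partners move equally is called weak valuation fairness by \citet{BNR18}. Our proof of the invariance compares two payoff vectors through the set of buyers who prefer one of them, a standard device found in \citet{DG85}. For other bargaining refinements of stability, see \citet{Rochford84}, \citet{CR86} and \citet{AM26}.

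Sections \ref{sec:prelim} and \ref{sec:cbs} contain the definitions and an example. Section \ref{sec:results} proves the existence theorem and, for completeness, Rong and Tang's characterization for unit surpluses. Section \ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

Let $I$ and $J$ be disjoint finite sets of buyers and sellers. A market $(G,v)$ consists of a set of links $G\subseteq I\times J$ and a surplus $v_{bs}\geq 0$ for each link $bs$. Deleting the link $ij$, while keeping all agents, gives the submarket $(G_{-ij},v)$.

A matching $\mu$ is a set of pairwise disjoint links. Its worth is $v(\mu)=\sum_{bs\in\mu}v_{bs}$, and it is \textbf{optimal} if no matching is worth more.

\subsection{Stable outcome}

An outcome is a matching $\mu$ together with a vector $x\in\mathbb{R}^{I\cup J}$ whose entries sum to $v(\mu)$. It is \textbf{stable} if $x\geq 0$ and $x_b+x_s\geq v_{bs}$ for all $bs\in G$. Write $C(v)$ for the set of payoff vectors of stable outcomes of $(G,v)$.

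We use one result without proof: \emph{every market has a stable outcome} \citep{SS72}. This is linear programming duality for the assignment problem.

As usual, stability can be tested against any optimal matching $\mu$. Namely, $x\in C(v)$ if and only if $(\mu,x)$ is a stable outcome, if and only if
\begin{align}
x_k&\geq 0 &&\text{for all agents $k$, with equality if $\mu$ leaves $k$ unmatched;}\label{eq:agents}\\
x_b+x_s&\geq v_{bs} &&\text{for all $bs\in G$, with equality if $bs\in\mu$.}\label{eq:links}
\end{align}
Indeed, if $(\nu,x)$ is stable, then
\[
\sum_{bs\in\mu}(x_b+x_s-v_{bs})+\sum_{k\text{ unmatched by }\mu}x_k=v(\nu)-v(\mu)\leq 0.
\]
All terms on the left are nonnegative, so they vanish and $\nu$ is optimal. Conversely, the equalities in \eqref{eq:agents} and \eqref{eq:links} add up to $\sum_k x_k=v(\mu)$, so these conditions make $(\mu,x)$ a stable outcome.

The set $C(v)$ is nonempty and compact. We may therefore define
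\[
m_k(v)=\min_{x\in C(v)}x_k,\qquad M_k(v)=\max_{x\in C(v)}x_k,\qquad f_k(v)=\frac{m_k(v)+M_k(v)}{2}.
\]
We call $f(v)$ the \textbf{midpoint} of $(G,v)$.

\section{Credible bargaining solution}\label{sec:cbs}

\subsection{Definition}

For outside options with $d_i+d_j\leq v_{ij}$, the bargaining solution of \citet{Nash50} is
\[
NBS(v_{ij};d_i,d_j)=\Bigl(d_i+\tfrac12(v_{ij}-d_i-d_j),\ d_j+\tfrac12(v_{ij}-d_i-d_j)\Bigr).
\]

\begin{definition}[\citealp{RT26}]
Outside options $(d_i,d_j)$ for a link $ij$ are \textbf{credible} if a single stable outcome of $(G_{-ij},v)$ pays $d_i$ to $i$ and $d_j$ to $j$. A stable outcome $(\mu,x)$ of $(G,v)$ is a \textbf{credible bargaining solution} if each $ij\in\mu$ has credible outside options with $(x_i,x_j)=NBS(v_{ij};d_i,d_j)$.
\end{definition}

\subsection{Illustrative example}

\begin{example}
Take buyers $1,3$, sellers $2,4$, and three links with $v_{12}=6$, $v_{32}=4$ and $v_{34}=2$. The optimal matching $\{12,34\}$ is worth $8$, and the midpoint is $(2,4,1,1)$.

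The best matching that avoids the link $12$ is $\{32\}$, worth $4$. The two matchings tie when $v_{12}$ is reduced from $6$ to $2$. The midpoint then becomes $(0,2,2,0)$, so agents $1$ and $2$ have lost equal amounts. With the matching $\{32\}$, this vector is stable in $(G_{-12},v)$. Hence $(0,2)$ is credible, and $NBS(6;0,2)=(2,4)$ as required.

It matters that the reduction stops at the tie. The midpoint of $(G_{-12},v)$ itself is $(0,1,3,0)$, which would lead to the shares $(5/2,7/2)$.
\end{example}

\section{Results}\label{sec:results}

\subsection{General results}

The first lemma expresses a matched pair's midpoints through their lowest stable payoffs.

\begin{lemma}\label{lem:mid}
Let $\mu$ be optimal in $(G,v)$. Then $(\mu,f(v))$ is a stable outcome, and for each $ij\in\mu$,
\begin{equation}\label{eq:mid}
f_i(v)=\frac{v_{ij}+m_i(v)-m_j(v)}{2},\qquad f_j(v)=\frac{v_{ij}+m_j(v)-m_i(v)}{2}.
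\end{equation}
\end{lemma}

\begin{proof}
For a link $ij$, we have $x_i\geq v_{ij}-x_j$ throughout $C(v)$, with equality if $ij\in\mu$. Maximizing both sides, and then exchanging the roles of $i$ and $j$, gives
\[
M_i(v)\geq v_{ij}-m_j(v),\qquad M_j(v)\geq v_{ij}-m_i(v),
\]
again with equality if $ij\in\mu$. The equalities give \eqref{eq:mid}, and adding the two relations gives \eqref{eq:links} for $f(v)$. Condition \eqref{eq:agents} holds for both $m(v)$ and $M(v)$, hence for $f(v)$.
\end{proof}

The second lemma says that these lowest payoffs do not depend on the pair's own surplus.

\begin{lemma}\label{lem:inv}
Let $\mu$ be optimal in both $(G,v)$ and $(G,w)$, where $v$ and $w$ agree except possibly on one link $ij\in\mu$. Then $m_i(v)=m_i(w)$ and $m_j(v)=m_j(w)$.
\end{lemma}

\begin{proof}
The statement is symmetric in $v$ and $w$, and in buyers and sellers, so it suffices to rule out $m_i(v)<m_i(w)$. Suppose this inequality holds, and let $x\in C(v)$ and $y\in C(w)$ attain the two minima. The set
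\[
B=\{b\in I: y_b>x_b\}
\]
contains $i$. Each $b\in B$ has $y_b>0$, and so has a partner under $\mu$. Starting from $y$, let every buyer in $B$ pay $\varepsilon>0$ to her partner. This preserves the equalities required in \eqref{eq:agents} and \eqref{eq:links}.

The total payoff on a link $bs$ falls only if $b\in B$ and $s$ has no partner in $B$. Such a seller is not $j$, so $v$ and $w$ agree on all his links. He is either unmatched or matched to a buyer $b'$ with $y_{b'}\leq x_{b'}$, and in both cases $y_s\geq x_s$. The link therefore has slack:
\[
y_b+y_s>x_b+x_s\geq v_{bs}=w_{bs}.
\]
For small $\varepsilon$, the new vector thus lies in $C(w)$. It pays $i$ less than $m_i(w)$, which is impossible.
\end{proof}

\subsection{Existence}

\begin{theorem}[\citealp{RT26}, Theorem 1]\label{thm:exist}
For every market $(G,v)$ and every optimal matching $\mu$, the outcome $(\mu,f(v))$ is a credible bargaining solution.
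\end{theorem}

As in the example, the outside options of a pair will be their midpoints in the market where their surplus has been reduced to a tie.

\begin{proof}
The outcome is stable by Lemma \ref{lem:mid}. Fix $ij\in\mu$, let $\mu'$ be optimal in $(G_{-ij},v)$, and put
\[
\Delta=v(\mu)-v(\mu').
\]
We have $0\leq\Delta\leq v_{ij}$, because $\mu$ is optimal and $\mu\setminus\{ij\}$ is a matching of $G_{-ij}$. Let $w$ be obtained from $v$ by reducing $v_{ij}$ by $\Delta$. Under $w$, the best matching that contains $ij$ is still $\mu$, the best that avoids $ij$ is still $\mu'$, and the two now have equal worth. Both are therefore optimal in $(G,w)$.

Let $d=f(w)$. By Lemma \ref{lem:mid}, $(\mu',d)$ is stable in $(G,w)$. Since $\mu'$ avoids $ij$ and $w=v$ on all other links, it is stable in $(G_{-ij},v)$. So $(d_i,d_j)$ is credible.

Now apply \eqref{eq:mid} to $\mu$ under both $v$ and $w$. By Lemma \ref{lem:inv}, only the surplus term changes, so
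\[
f_i(v)=d_i+\frac{\Delta}{2},\qquad f_j(v)=d_j+\frac{\Delta}{2}.
\]
As $d_i+d_j=w_{ij}=v_{ij}-\Delta$, these payoffs are $NBS(v_{ij};d_i,d_j)$.
\end{proof}

\begin{remark}
If one quotes the marginal contribution theorem, as \citet{RT26} do, Lemma \ref{lem:inv} takes one line. That theorem gives $M_j(v)=v(\mu)-V_{-j}$, where $V_{-j}$ is the largest worth of a matching that leaves $j$ unmatched. Hence $m_i(v)=v_{ij}-M_j(v)=V_{-j}-v(\mu\setminus\{ij\})$, which does not involve $v_{ij}$. The transfer argument makes this citation unnecessary.
\end{remark}

\subsection{Unit-surplus case}

A link is \textbf{essential} if no optimal matching avoids it. Rong and Tang's second theorem already has a short proof. We include their argument and claim no simplification of it.

\begin{theorem}[\citealp{RT26}, Theorem 2]
If every link has surplus $1$, the credible bargaining solutions are exactly the stable outcomes that pay $1/2$ to both ends of every essential link.
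\end{theorem}

\begin{proof}
Let $(\mu,x)$ be stable, so that $\mu$ is optimal, and let $ij\in\mu$. If an optimal matching $\mu'$ avoids $ij$, then $(\mu',x)$ is stable in $(G_{-ij},v)$. The pair $(x_i,x_j)$ is then credible and equals $NBS(1;x_i,x_j)$, so this link imposes no condition.

If $ij$ is essential, every matching of $G_{-ij}$ has at most $|\mu|-1$ links, so $\mu\setminus\{ij\}$ is optimal there. By \eqref{eq:agents}, the set of credible outside options is $\{(0,0)\}$. The condition on this link is thus $x_i=x_j=1/2$.
\end{proof}

\section{Conclusion}\label{sec:concl}

The midpoint rule supplies its own credible outside options when it is applied to the market in which a link has just ceased to be essential. The options are explicit: each partner's is her payoff minus half of the total surplus that the market would lose without the link. Verifying this requires only the inequalities that define stability and the fact that they have a solution.

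\begin{thebibliography}{99}

\bibitem[Abreu and Manea(2026)]{AM26} D. Abreu and M. Manea (2026), Revisiting Shapley and Shubik (1971) via Nash (1953): A refinement of the core in the assignment game, arXiv:2612.27453.

\bibitem[van den Brink et~al.(2018)]{BNR18} R. van den Brink, M. N\'u\~nez and F. Robles (2018), Valuation monotonicity, fairness and stability in assignment problems, Tinbergen Institute Discussion Paper 18-071/II. A revised version appeared in \emph{Journal of Economic Theory}, 195 (2021), 105277.

\bibitem[Crawford and Rochford(1986)]{CR86} V. P. Crawford and S. C. Rochford (1986), Bargaining and competition in matching markets, \emph{International Economic Review}, 27, 329--348.

\bibitem[Demange(1982)]{Demange82} G. Demange (1982), Strategyproofness in the assignment market game, mimeo, Laboratoire d'\'Econom\'etrie de l'\'Ecole Polytechnique.

\bibitem[Demange and Gale(1985)]{DG85} G. Demange and D. Gale (1985), The strategy structure of two-sided matching markets, \emph{Econometrica}, 53, 873--888.

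\bibitem[Leonard(1983)]{Leonard83} H. B. Leonard (1983), Elicitation of honest preferences for the assignment of individuals to positions, \emph{Journal of Political Economy}, 91, 461--479.

\bibitem[Nash(1950)]{Nash50} J. Nash (1950), The bargaining problem, \emph{Econometrica}, 18, 155--162.

\bibitem[N\'u\~nez and Rafels(2002)]{NR02} M. N\'u\~nez and C. Rafels (2002), The assignment game: the $\tau$-value, \emph{International Journal of Game Theory}, 31, 411--422.

\bibitem[Rochford(1984)]{Rochford84} S. C. Rochford (1984), Symmetrically pairwise-bargained allocations in an assignment market, \emph{Journal of Economic Theory}, 34, 262--281.

\bibitem[Rong and Tang(2026)]{RT26} K. Rong and Q. Tang (2026), Credible Nash bargaining solution for bilateral trading networks, arXiv:2601.09198.

\bibitem[Shapley and Shubik(1972)]{SS72} L. Shapley and M. Shubik (1972), The assignment game I: the core, \emph{International Journal of Game Theory}, 1, 111--130.

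\bibitem[Thompson(1981)]{Thompson81} G. L. Thompson (1981), Auctions and market games, in \emph{Essays in Game Theory and Mathematical Economics in Honor of Oskar Morgenstern}, Mannheim, 181--196.

\bibitem[Trudeau(2018)]{Trudeau18} C. Trudeau (2018), From the bankruptcy problem and its Concede-and-Divide solution to the assignment problem and its Fair Division solution, \emph{Games and Economic Behavior}, 108, 225--238.

\end{thebibliography}
\end{document}
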